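\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On triangle singularities in positive characteristic}
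\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which triangle singularities are smoothable in each characteristic $p\ge 5$.
Besides those that are smoothable over $\C$ there are exactly $26$,
and each of these is smoothable for just one such $p$, the largest being $109$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p\ge 5$.

\medskip
By a \emph{triple} we understand a sequence $\ba=(a_1,a_2,a_3)$ of integers
$2\le a_1\le a_2\le a_3$ for which $\delta:=1-\sum 1/a_i$ is positive. We write
$$
|\ba|:=a_1+a_2+a_3,\qquad d:=a_1a_2a_3\,\delta .
$$
Take distinct points $P_1,P_2,P_3\in\PP^1_k$, and set
$$
Q:=K_{\PP^1}+\sum_i\Bigl(1-\frac1{a_i}\Bigr)P_i,\qquad
R:=\bigoplus_{n\ge0}H^0(\PP^1,\OO(\fl{nQ})).
$$
The \emph{triangle singularity} $D_\ba$ is the germ of the normal Gorenstein surface
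$\Spec R$ at its vertex $o$. Over $\C$, the same recipe gives the ring of automorphic
forms of a hyperbolic triangle group (Dolgachev~\cite{Do}); the fourteen hypersurfaces
among these germs are the quasi-homogeneous exceptional unimodal singularities of Arnold.
An isolated singularity is \emph{smoothable} if, up to completion, it occurs on a closed
fiber of a flat family of finite type over a smooth curve with smooth generic fiber.

\medskip
The smoothing problem for $D_\ba$ over $\C$ was solved by Wahl~\cite{W},
Looijenga~\cite{L1,L2} and Pinkham~\cite{P2}: a smoothing exists if and only if
$|\ba|\le 22$ and $\ba\ne(2,10,10)$. The bound rests on the Hodge theory of a Milnor
fiber or of a $K3$ surface, and the construction rests on the period map. As far as we know,
the problem has not been treated in positive characteristic. We solve it for all $p\ge5$.
The bound $22$ turns out to be false.

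\medskip
Let $T=T_\ba$ be the lattice with basis $\beta_0$, $\beta_{i,j}$
($1\le i\le3$, $1\le j<a_i$), in which every basis vector has square $-2$,
$$
\beta_0\cdot\beta_{i,1}=\beta_{i,j}\cdot\beta_{i,j+1}=1,
$$
and all other products vanish. It has signature $(1,|\ba|-3)$ and determinant
$(-1)^{|\ba|-3}d$. A \emph{$T_\ba$-configuration} on a surface is a collection of smooth
rational curves $B_0$, $B_{i,j}$ in the smooth locus with these intersection numbers.
Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$.
We compare three conditions.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\;:\;}l}
\Sm(p,\ba) & \parbox[t]{9.5cm}{The singularity $D_\ba$ is smoothable over $k$.}\\
\Conf(p,\ba) & \parbox[t]{9.5cm}{Some $K3$ surface over $k$ carries a $T_\ba$-configuration.}\\
\Loc(p,\ba) & \parbox[t]{9.5cm}{For each prime $l\ne p$, there is an isometric embedding
of $T_\ba\otimes\Z_l$ into $\Lambda\otimes\Z_l$, primitive or not.}
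\end{array}
$$

\begin{theorem}\label{thm:main}
Let $p\ge5$. The conditions $\Sm(p,\ba)$, $\Conf(p,\ba)$ and $\Loc(p,\ba)$ are equivalent.
They hold precisely in the following two cases.
\begin{itemize}
\item[(1)] $|\ba|\le22$ and $\ba\ne(2,10,10)$.
\item[(2)] $|\ba|=23$, and $\ba$ is listed against $p$ in Table~\ref{table:main}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{r|l@{\qquad}r|l}
p&\ba&p&\ba\\ \hline
5&(3,5,15),\ (5,5,13),\ (5,8,10)&43&(6,8,9)\\
7&(2,7,14),\ (3,3,17),\ (7,7,9)&47&(4,8,11)\\
11&(2,9,12),\ (3,8,12),\ (4,7,12),\ (5,6,12)&61&(3,7,13)\\
13&(2,4,17),\ (4,4,15),\ (5,9,9)&67&(4,5,14)\\
17&(3,4,16),\ (7,8,8)&79&(4,6,13)\\
19&(2,5,16)&97&(4,9,10)\\
23&(3,9,11)&109&(5,7,11)\\
31&(2,8,13),\ (6,7,10)&&
\end{array}
$$
\caption{Triangle singularities smoothable in characteristic $p$ but not over $\C$}
\label{table:main}
\end{table}

For instance, $D_{(5,7,11)}$ is smoothable in characteristic $109$, but neither over $\C$
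nor in any other characteristic $p\ge5$.

\begin{corollary}
A triangle singularity that is smoothable over $\C$ is smoothable in every
characteristic $p\ge5$. In characteristic $p>109$ no other triangle singularity is
smoothable, and the number $109$ cannot be lowered.
\end{corollary}

\begin{corollary}
A $T_\ba$-configuration on a $K3$ surface in characteristic $p\ge5$ has at most $21$ curves.
Such a configuration with $21$ curves exists exactly for the fifteen primes of
Table~\ref{table:main}.
\end{corollary}

The primes of the table come from Hilbert reciprocity. When $|\ba|=23$, the signature of
$T_\ba$ is too negative for $\Lambda$. This failure at the real place forces a failure at some
finite prime, and a smoothing can exist only if the characteristic is the sole such prime.
Embeddings into $\Lambda$ and into supersingular Picard lattices were compared through
local invariants by Shimada~\cite{Sh}, for lattices with at most $19$ negative squares and
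determinant prime to $p$. The lattices of Table~\ref{table:main} satisfy neither hypothesis.

The passage from a configuration to a deformation is Pinkham's construction~\cite{P1},
and the idea of obstructing a smoothing by making it global is Wahl's~\cite{W}.
The distinction between embeddings of $T_\ba$ that come from curves and those that do not
is due to Looijenga~\cite{L1,L2}, and Proposition~\ref{prop:crit} is a version of his
analysis of critical embeddings. We prove these steps in the form needed in
characteristic $p$.

\medskip
Section~\ref{sec:geom} establishes the implications $\Conf\Rightarrow\Sm\Rightarrow\Loc$.
Section~\ref{sec:lat} studies the lattice $T_\ba$, and shows that $\Loc$ can hold only in
the cases (1) and (2). In Section~\ref{sec:proof} we construct the configurations in these
cases, which completes the proof. Section~\ref{sec:rem} comments on vanishing cycles and on
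the characteristics $2$ and $3$.

\medskip
{\bf Conventions}

(1) A \emph{root} is a vector of square $-2$. For an even lattice $L$, we write $G_L$ for
$L^\vee/L$ with its discriminant form, and $L(n)$ for $L$ with the form multiplied by $n$.
We use the correspondence between even overlattices and isotropic subgroups
(Nikulin~\cite{N}) without comment.

(2) The hyperbolic plane is denoted by $U$, and a quadratic space is \emph{split} if it is
a sum of hyperbolic planes. We have $\Lambda\otimes\Z_l\cong U^{11}$ for every $l$.

(3) The Picard lattice of a $K3$ surface $X$ is denoted by $S_X$. As $X$ lifts to
characteristic $0$ (Deligne~\cite{De}), we have
$H^2(X,\Z_l(1))\cong\Lambda\otimes\Z_l$ for $l\ne p$.

\section{Smoothings and $K3$ surfaces}\label{sec:geom}
The vector
\begin{equation}\label{eq:h}
h:=\beta_0+\sum_{i,j}\Bigl(1-\frac j{a_i}\Bigr)\beta_{i,j}\in T\otimes\Q
\end{equation}
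satisfies $h\cdot\beta_{i,j}=0$ and $h\cdot\beta_0=h^2=\delta$.

\begin{proposition}\label{prop:confsm}
$\Conf(p,\ba)$ implies $\Sm(p,\ba)$.
\end{proposition}

\begin{proof}
Let $X$ be a $K3$ surface with a $T_\ba$-configuration, and read \eqref{eq:h} as a
$\Q$-divisor on $X$. It is nef and big, hence semi-ample. Let $\pi:X\to Y$ contract the curves
orthogonal to $h$. Then $Y$ has rational double points, $H:=\pi(B_0)$ is an ample
$\Q$-Cartier divisor, and $\OO_Y(nH)=\pi_*\OO_X(\fl{nh})$. Identify $B_0$ with $\PP^1$ so that
$B_0\cap B_{i,1}=P_i$. By adjunction, $\OO_X(\fl{nh})$ restricts to $\OO(\fl{nQ})$ on $B_0$.
We claim that
\begin{equation}\label{eq:res}
0\to\OO_Y((n-1)H)\to\OO_Y(nH)\to\pi_*\OO_{B_0}(\fl{nQ})\to0
\end{equation}
is exact for all $n\in\Z$. Only the surjectivity at $\pi(P_i)$ needs proof. Work over the
completion at this point, and take a smooth curve germ $F$ transversal to $B_{i,a_i-1}$ at a
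general point. Over a rational singularity, a divisor of degree $0$ on each exceptional curve
is principal (Artin~\cite{A1}). So there are functions $w$ and $z$ with divisors
$B_0+\sum_jB_{i,j}+F$ and $\sum_j jB_{i,j}+a_iF$. Then $z^{\lceil n/a_i\rceil}w^{-n}$ is a section
of $\OO_Y(nH)$ that generates $\OO_X(\fl{nh})$ at $P_i$. The claim follows.

From \eqref{eq:res} with $n=0$ we get $H^1(Y,\OO(-H))=0$. For $n<0$ the divisor $\fl{nQ}$
has negative degree, so descending induction gives $H^1(Y,\OO(nH))=0$ for all $n\le 0$.
Serre duality extends this to all $n$.

Let $\mathcal R:=\bigoplus_{n\ge0}H^0(Y,\OO(nH))$, and let $t\in\mathcal R_1$ be the equation
of $H$. We have shown that $\mathcal R/t\mathcal R\cong R$. Thus
$t:\Spec\mathcal R\to\mathbb A^1$ is a flat family with central fiber $\Spec R$, and its other
fibers are isomorphic to $Y\setminus H$. Their singularities are hypersurface singularities,
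hence smoothable. By the existence of algebraic versal deformations of isolated singularities
and the openness of versality (Elkik~\cite{E}, Artin~\cite{A2}), a singularity that deforms to
smoothable ones is smoothable.
\end{proof}

For the converse we compactify $\Spec R$ as $\Proj R[t]$, with $\deg t=1$. The complement of
$o$ is the relative spectrum of $\bigoplus_{n\ge0}\OO(\fl{-nQ})$ over $\PP^1$
(Demazure~\cite{Dem}). Put $L:=K_{\PP^1}+\sum P_i$, a divisor of degree $1$. Let $z$ be a
coordinate at $P_i$, and $w$ the local generator of $\OO(-L)$ dual to $dz/z$. Near $P_i$,
the algebra above is generated by $w$ and $w^{a_i}/z$, so we find a singular point of type
$A_{a_i-1}$. Let $X_0$ be obtained by resolving these three points minimally, and put
$W:=X_0\setminus\{o\}$.

Over a neighborhood of $P_i$, the smooth surface $W$ is toric. Its boundary is a chain
$B_0,B_{i,1},\dots,B_{i,a_i-1},F_i$, along which $(\ord z,\ord w)$ takes the values
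$(0,1),(1,1),\dots,(a_i,1)$. A rational section of $\OO(-L)$ with one simple pole shows that
$B_0+\sum B_{i,j}+\sum F_i$ is linearly equivalent to a general fiber of $W\to\PP^1$. Hence
$B_0^2=-2$, and the curves $B_0,B_{i,j}$ form a $T_\ba$-configuration.

The tautological $1$-form $\lambda=w\,dz/z$ is globally defined, and $\omega:=d\lambda$ has
neither zeros nor poles on $W$. So $X_0$ is Gorenstein with trivial dualizing sheaf.
As $R[t]$ is Cohen--Macaulay, we also have $H^1(X_0,\OO)=0$.

\begin{lemma}\label{lem:forms}
If $|\ba|\ge22$, then $H^0(W,\Omega^1)=k\lambda$.
\end{lemma}

\begin{proof}
Contraction with $\omega$ identifies vector fields with $1$-forms, and sends the Euler field
$\xi=w\partial_w$ to $\lambda$. Let $\theta\ne0$ be a vector field on $W$, homogeneous of degree
$n$ in $w$. It is tangent to the negative curve $B_0$, so $n\ge0$. For any non-zero rational
function $\psi$, the function $\theta(\psi)/\psi$ has at most a simple pole along $F_i$.

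The restriction of $\theta$ to $k(\PP^1)$ is a rational section of
$\Theta_{\PP^1}(-\sum P_i-nL)$, a line bundle of degree $-n-1$. It is regular away from the
$P_i$. Taking $\psi=z$, we see that its pole at $P_i$ has order at most $(n+1)/a_i$.
Since $\sum1/a_i<1$, this section is zero.

Hence $\theta=\varphi\,\xi$, where $\varphi=gw^n$ comes from a rational section of $\OO(-nL)$
that is regular away from the $P_i$. Taking $\psi=w$ gives
$a_i\ord_{P_i}g+n\ge-1$. Let $I$ be the set of $i$ for which equality holds. For $i\in I$
we have $a_i\mid n+1$. We also have $p\mid a_i$, because $w^{a_i}/z$ is a unit along $F_i$ and
$\theta(w^{a_i}/z)=a_i\varphi\,w^{a_i}/z$ is regular. A count of degrees yields
$$
n\delta\le\sum_{i\in I}1/a_i .
$$
Suppose $n>0$. Then $I\ne\emptyset$, and so $n\ge4$. If $(a_1,a_2)\ne(2,3)$, then
$\delta\ge3/16$, while the right side is at most $3/5$. If $(a_1,a_2)=(2,3)$, then
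$\delta\ge11/102$, while the right side is at most $1/17$. Both cases are impossible.
Therefore $n=0$ and $I=\emptyset$, and $\varphi$ is constant.
\end{proof}

The form $\lambda$ is a potential obstruction to extending deformations of $D_\ba$ to $X_0$.
We remove it by creating a node; compare Burns and Wahl~\cite{BW}.
Assume $|\ba|\ge22$, and let $X_0\to X_1$ contract $E:=B_{3,a_3-1}$ to a point $x$.
The surface $X_1$ is projective, and $B_0$ and $B_{1,1}$ lie in its smooth locus.
Twisting $\OO(B_{1,1})$ by a high $p$-th power of an ample bundle, we obtain an ample line bundle
$\mathcal L$ on $X_1$ whose degree on $B_0$ is prime to $p$.

\begin{lemma}\label{lem:glob}
The morphism from the deformation functor of $(X_1,\mathcal L)$ to that of the germ $(X_1,o)$
is smooth.
\end{lemma}

\begin{proof}
Deformations of the pair are governed by $\Ext^\bullet(\mathbb L,\OO)$, where $\mathbb L$ is the
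extension of $\OO$ by the cotangent complex of $X_1$ defined by $c_1(\mathcal L)$
(Illusie~\cite{I}). The sheaf $\mathcal P:=\mathcal H^0(\mathbb L)$ is an extension of $\OO$ by
$\Omega^1_{X_1}$. Let $\mathcal T^i_o$ and $\mathcal T^i_x$ be the cotangent cohomology groups of
the two singular points; note that $\mathcal T^2_x=0$. The local-to-global spectral sequence gives
an exact sequence
$$
\Ext^1(\mathbb L,\OO)\to\mathcal T^1_o\oplus\mathcal T^1_x\xrightarrow{\ \partial\ }
H^2(\mathcal P^\vee)\to\Ext^2(\mathbb L,\OO)\to\mathcal T^2_o .
$$
It suffices to show that $\partial(\mathcal T^1_x)=H^2(\mathcal P^\vee)$, for then our morphism is
surjective on tangent spaces and injective on obstruction spaces.

Put $W_1:=X_1\setminus\{o\}$, and let $\mathcal P'$ be the direct image of $\mathcal P|_{W_1}$ on
$X_1$. At $o$ it is a maximal Cohen--Macaulay module over a Gorenstein ring, and at $x$ it has
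projective dimension $1$. Thus the only non-zero higher local Ext of $\mathcal P'$ into $\OO$
is $\mathcal T^1_x$. Comparing the spectral sequences along $\mathbb L\to\mathcal P'$, we get
$$
H^2(\mathcal P^\vee)/\partial(\mathcal T^1_x)\cong\Ext^2(\mathcal P',\OO)
\cong H^0(W_1,\mathcal P)^\vee,
$$
the second isomorphism being Serre duality.

The class $c_1(\mathcal L)$ is non-zero in $H^1(B_0,\Omega^1_{B_0})$, and hence in
$H^1(W_1,\Omega^1)$. Therefore $H^0(W_1,\mathcal P)=H^0(W_1,\Omega^1)$. Let $\alpha$ belong to this
space. By Lemma~\ref{lem:forms}, its pull-back to $W$ is $c\lambda$ with $c\in k$, and so
$d\alpha$ pulls back to $c\,\omega$. The pull-back of a K\"ahler $2$-form vanishes along the
contracted curve $E$, whereas $\omega$ does not. Hence $c=0$. The sheaf of differentials of a
normal hypersurface is torsion-free, so $\alpha=0$.
\end{proof}

\begin{proposition}\label{prop:smloc}
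If $|\ba|\ge22$, then $\Sm(p,\ba)$ implies $\Loc(p,\ba)$.
\end{proposition}

\begin{proof}
A smoothing gives a formal deformation of $D_\ba$ over $k[[t]]$. By Lemma~\ref{lem:glob} and
Grothendieck's existence theorem, it is induced by a flat projective family over $k[[t]]$ with
closed fiber $X_1$. No non-smooth point of the generic fiber specializes to $o$. After a finite
base change, we resolve the family simultaneously near $x$ (Artin~\cite{A3}). The result is a flat
proper algebraic space with closed fiber $X_0$ and smooth geometric generic fiber $X$.
Since $H^1(X_0,\OO)=0$ and $\omega_{X_0}$ is trivial, $X$ is a $K3$ surface.

For $l\ne p$, the specialization map $H^2(X_0,\Z_l(1))\to H^2(X,\Z_l(1))$ respects cup products and
traces. The images of the classes of the Cartier divisors $B_0,B_{i,j}$ therefore define an
isometric embedding of $T_\ba\otimes\Z_l$ into $\Lambda\otimes\Z_l$.
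\end{proof}

\section{The lattice $T_\ba$ and its embeddings}\label{sec:lat}
Let $g_i\in G_T$ be the class of the dual basis vector belonging to the end vertex
$\beta_{i,a_i-1}$. The dual basis vectors belonging to $\beta_{i,j}$ and $\beta_0$ have the classes
$(a_i-j)g_i$ and $a_ig_i$. It follows that $G_T$ is generated by the $g_i$, with defining relations
\begin{equation}\label{eq:rel}
a_1g_1=a_2g_2=a_3g_3=g_1+g_2+g_3 .
\end{equation}
So $G_T$ has at most two generators, and its $l$-part is cyclic unless $l$ divides every $a_i$.

Let $A\subset T$ be spanned by the $\beta_{i,j}$. It is a sum of three negative-definite root
lattices of types $A_{a_i-1}$, which we call the \emph{arms}. Put $f_i:=\sum_jj\beta_{i,j}$.
If $n\in\{2,3\}$ divides $a_i$ and $a_{i'}$, where $i\ne i'$, then
$$
y_n(i,i'):=(f_i-f_{i'})/n
$$
lies in $T^\vee$. Its component in each of the two arms is a weight whose class has order $n$.
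Hence the largest square of a vector in the coset $\pm y_n(i,i')+A$ is
\begin{equation}\label{eq:coset}
-(a_i+a_{i'})(n-1)/n^2,
\end{equation}
and all squares in the coset are congruent modulo $2\Z$.

\begin{lemma}\label{lem:rec}
Let $V$ be a quadratic space over $\Q$ of signature $(1,21)$ whose determinant is $-1$ modulo
squares. Then $V\otimes\Q_l$ fails to be split for an odd number of primes $l$. For such an $l$,
it is the sum of $U^9$ and the norm form of the quaternion division algebra.
\end{lemma}

\begin{proof}
Over $\Q_l$ there are two spaces of this dimension and determinant. They are the two just named,
and the Clifford invariant distinguishes them. This invariant is non-trivial over $\R$, because
$1-21\equiv4\bmod 8$. Now apply Hilbert reciprocity.
\end{proof}

Suppose that $|\ba|=23$. Then $G_T$ is cyclic, and Lemma~\ref{lem:rec} applies to
$$
V_\ba:=(T_\ba\oplus\ang{-d})\otimes\Q .
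$$
Let $\Sigma(\ba)$ be the set of primes at which $V_\ba$ is not split. Let $T_i\subset T$ be the
sublattice of rank $20$ obtained by omitting $\beta_{i,a_i-1}$ from the basis. Its determinant is
$m_i-d$, where
$$
m_i:=a_{i'}a_{i''}-a_{i'}-a_{i''}\qquad(\{i,i',i''\}=\{1,2,3\}).
$$

\begin{lemma}\label{lem:sigma}
Let $|\ba|=23$, and let $l$ be an odd prime. If $l\nmid d$, then $l\notin\Sigma(\ba)$. If $l\mid d$,
then some $m_i$ is prime to $l$, and $l\in\Sigma(\ba)$ holds if and only if $\ord_l d$ is odd and
this $m_i$ is not a square modulo $l$.
\end{lemma}

\begin{proof}
For $l\nmid d$, the space $V_\ba\otimes\Q_l$ contains a unimodular lattice, and so it is split.
Let $l\mid d$. The radical of $T/lT$ is a line. A generator has a non-zero coefficient at some end
vertex, for otherwise all its coefficients would vanish. For the corresponding $i$, the lattice
$T_i\otimes\Z_l$ is unimodular, that is, $l\nmid m_i$. For any such $i$ we have
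$$
V_\ba\otimes\Q_l\cong(T_i\otimes\Q_l)\oplus\ang{m_id}\oplus\ang{-d}.
$$
If $m_i$ is a square in $\Z_l$, then the first summand and the binary summand are both split.
Otherwise they are Witt equivalent to the norm form of the unramified quadratic extension and to
$-d$ times this form. The sum is then split exactly when $\ord_ld$ is even.
\end{proof}

Whether $2$ lies in $\Sigma(\ba)$ is decided by parity. Table~\ref{table:sigma} records the outcome
for all $32$ triples. As an example, for $(5,7,11)$ we have $d=2\cdot109$, and $m_3=23$ is not a
square modulo $109$.

\begin{table}[ht]
$$
\begin{array}{lrc|lrc|lrc}
\ba&d&\Sigma&\ba&d&\Sigma&\ba&d&\Sigma\\ \hline
(2,3,18)&12&2&(3,6,14)&108&2&(5,5,13)&170&5\\
(2,4,17)&26&13&(3,7,13)&122&61&(5,6,12)&198&11\\
(2,5,16)&38&19&(3,8,12)&132&11&(5,7,11)&218&109\\
(2,6,15)&48&2&(3,9,11)&138&23&(5,8,10)&230&5\\
(2,7,14)&56&7&(3,10,10)&140&2,5,7&(5,9,9)&234&13\\
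(2,8,13)&62&31&(4,4,15)&104&13&(6,6,11)&228&2\\
(2,9,12)&66&11&(4,5,14)&134&67&(6,7,10)&248&31\\
(2,10,11)&68&2&(4,6,13)&158&79&(6,8,9)&258&43\\
(3,3,17)&42&7&(4,7,12)&176&11&(7,7,9)&266&7\\
(3,4,16)&68&17&(4,8,11)&188&47&(7,8,8)&272&17\\
(3,5,15)&90&5&(4,9,10)&194&97&&&
\end{array}
$$
\caption{The sets $\Sigma(\ba)$ for $|\ba|=23$}
\label{table:sigma}
\end{table}

\begin{proposition}\label{prop:loclist}
If $\Loc(p,\ba)$ holds, then we are in case {\rm(1)} or {\rm(2)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Comparing ranks gives $|\ba|\le24$. Suppose $|\ba|=24$. Then $T\otimes\Q_l$ is split for all
$l\ne p$, so $d$ is a square. As $p\nmid24$, the $p$-part of $G_T$ is cyclic of square order. Hence
$T\otimes\Q_p$ contains a unimodular lattice and is split as well. This contradicts
Lemma~\ref{lem:rec}.

Suppose $|\ba|=23$. For $l\ne p$, the orthogonal complement of $T$ in $\Lambda\otimes\Q_l$ is
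$\ang{-d}$, by a comparison of determinants. So $\Sigma(\ba)\subset\{p\}$, and equality holds by
Lemma~\ref{lem:rec}. Table~\ref{table:sigma} puts us in case (2).

Finally let $\ba=(2,10,10)$, so that $\det T=-60$. The $2$-part of $G_T$ is $(\Z/2)^2$, and its
non-zero elements are the classes of the $y_2(i,i')$. Their squares are odd integers by
\eqref{eq:coset}. Hence an embedding of $T\otimes\Z_2$ into $U^{11}$ is primitive. Its complement
has rank $2$ and the opposite discriminant form, so it is
$\left[\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right]$. Comparing determinants, we find that
$60\cdot12$ is a square in $\Q_2$, which is false.
\end{proof}

Next we ask when an embedding of $T$ into a Picard lattice yields curves.

\begin{definition}
An embedding of $T$ into an even lattice $N$ is \emph{admissible} if every root of $N$ in
$A\otimes\Q$ lies in $A$. For $r\in N$, let $r^\perp$ be its projection to $T^\perp\otimes\Q$, and put
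$\Delta(r):=-d\,(r^\perp)^2$. Up to sign, this is the Gram determinant of the basis of $T$ together
with $r$.

Let $(a,b,c)=(a_i,a_{i'},a_{i''})$ be a rearrangement of $\ba$ with $3\le a\le b$. A root $r$ is
\emph{critical of type $(a,b,c)$} if
$$
r\cdot\beta_0=-1,\qquad r\cdot\beta_{i,a-1}=r\cdot\beta_{i',1}=1,
$$
and $r$ is orthogonal to the remaining basis vectors of $T$.
\end{definition}

\begin{proposition}\label{prop:crit}
Let $X$ be a $K3$ surface with an admissible embedding $T_\ba\hookrightarrow S_X$. If $X$ carries no
$T_\ba$-configuration, then $S_X$ has a root $r$ with one of the following properties.
\begin{itemize}
\item[(i)] $r$ is critical of some type $(a,b,c)$, and $\Delta(r)=(a+b)(c-1)-4c$.
\item[(ii)] $\Delta(r)=|\ba|-10$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a general point of $A^\perp\otimes\R$ very close to $h$. By admissibility, the roots orthogonal
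to it are those of $A$. So it lies on the boundary of a Weyl chamber that has $h$ in its closure and
has all the $\beta_{i,j}$ among its simple roots. After applying reflections and possibly $-1$, we may
assume that this chamber is the ample cone. Then $h$ is nef, and the $\beta_{i,j}$ are classes of
smooth rational curves.

The root $\beta_0$ is effective, because $h\cdot\beta_0>0$. It has an irreducible component whose
class $r$ satisfies $m:=-r\cdot\beta_0>0$, and this $r$ is a root. By hypothesis $r\ne\beta_0$. Also
$r\ne\beta_{i,j}$, so $r\cdot\beta_{i,j}\ge0$ for all $i,j$. Put
$$
\nu:=r\cdot h,\qquad\nu':=(\beta_0-r)\cdot h=\delta-\nu,\qquad\varepsilon:=-(r^\perp)^2 .
$$
These three numbers are non-negative.

We claim that $\varepsilon$ and $\nu\nu'$ do not both vanish. If $\varepsilon=\nu=0$, then $r$ is a
positive root of $A$, which is incompatible with $r\cdot\beta_{i,j}\ge0$. If $\varepsilon=\nu'=0$, then
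$\beta_0-r$ is a non-zero vector of $A\otimes\Q$ with square $2m-4$. So $m=1$, and $\beta_0-r$ is an
effective root, hence a positive root of $A$. This contradicts $(\beta_0-r)\cdot\beta_0=-1$.

Let $\varpi_j$ denote the fundamental weights of the positive-definite lattice $A_{a_i-1}$, so that
$\ang{\varpi_j,\varpi_{j'}}=j(a_i-j')/a_i$ for $j\le j'$. Put
$$
\lambda_i:=\sum_j(r\cdot\beta_{i,j})\varpi_j,\qquad e_i:=\ang{\lambda_i,\lambda_i-\varpi_1}\ge0 .
$$
We have $\nu=-m+\sum\ang{\lambda_i,\varpi_1}$ and
$-2=\nu^2/\delta-\sum\ang{\lambda_i,\lambda_i}-\varepsilon$. Together with the claim, these give
\begin{equation}\label{eq:key}
2-m-\sum e_i=\varepsilon+\nu\nu'/\delta>0 .
\end{equation}
Hence $m=1$ and $\sum e_i<1$. If $\lambda_i$ contained two summands $\varpi_j,\varpi_{j'}$ with
$j\le j'$, we would get $e_i\ge(j'+1)(a_i-j')/a_i\ge1$. Therefore $\lambda_i=\varpi_{j_i}$ with
$1\le j_i\le a_i$, where $\varpi_{a_i}:=0$. With $u_i:=a_i-j_i$ and $v_i:=j_i-1$, we have
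$$
e_i=\frac{u_iv_i}{a_i},\qquad\nu=\sum\frac{u_i}{a_i}-1,\qquad\nu'=\sum\frac{v_i}{a_i}-1 .
$$

The indices with $u_iv_i>0$ contribute at most $\sum e_i<1$ to either of the last two sums.
Since $\nu,\nu'\ge0$, there is an index $i'$ with $v_{i'}=0$ and an index $i''$ with $u_{i''}=0$.
Let $i$ be the third index, and write $(a,b,c)=(a_i,a_{i'},a_{i''})$, $u=u_i$, $v=v_i$. Then
$$
\nu=u/a-1/b,\qquad\nu'=v/a-1/c,
$$
so $u,v\ge1$. From $uv<a=u+v+1$ we see that $u=1$, or $v=1$, or $u=v=2$. By \eqref{eq:key},
$$
\Delta(r)=\bigl(d\,(a-uv)-(ub-a)(vc-a)\bigr)/a .
$$
For $u=v=2$ this equals $b+c-5$, which gives (ii). For $u=1$ we have $3\le a\le b$, and we get (i).
For $v=1$, move the root $\beta_0-r$ by the Weyl group of $A$ until it has non-negative product with
every $\beta_{i,j}$. The weight $\varpi_1-\varpi_j$ is conjugate to $\varpi_{a_i+1-j}$, so this
exchanges $u_i$ with $v_i$ in each arm, and $\nu$ with $\nu'$. The new root satisfies (i).
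\end{proof}

\begin{lemma}\label{lem:newT}
If $r$ is critical of type $(a,b,c)$ and $|\ba|=22$, then $T+\Z r$ is isomorphic to the lattice of
the triple with entries $2$, $c+1$, $20-c$.
\end{lemma}

\begin{proof}
Replace $\beta_0$ by the root $s:=\beta_0-r-\beta_{i,2}-\dots-\beta_{i,a-1}$. The new generators form
a tree with center $\beta_{i,2}$ and with the three arms
$$
(\beta_{i,1}),\quad(s,\beta_{i'',1},\dots,\beta_{i'',c-1}),\quad
(\beta_{i,3},\dots,\beta_{i,a-1},r,\beta_{i',1},\dots,\beta_{i',b-1}).
$$
These have $1$, $c$ and $a+b-3=19-c$ vertices.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
By Propositions~\ref{prop:confsm}, \ref{prop:smloc} and~\ref{prop:loclist}, none of the three
conditions holds outside the cases (1) and (2). Since $\Conf(p,\ba)$ implies the other two
conditions, it remains to prove $\Conf(p,\ba)$ in these cases.

We need the following facts (Artin~\cite{A4}, Rudakov and Shafarevich~\cite{RS}; see also
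\cite[Chapter~17]{H}). If a $K3$ surface $X$ over $k$ has Picard number at least $21$, then $S_X$ has
signature $(1,21)$ and discriminant group $(\Z/p)^{2\sigma}$ with $\sigma\ge1$. An even lattice with
these invariants is unique up to isomorphism. The value $\sigma=1$ occurs for every $p$.

\begin{proof}[Proof of $\Conf(p,\ba)$ in case {\rm(2)}]
Here $\Sigma(\ba)=\{p\}$ and $d$ is even. Let $N\subset V_\ba$ be a maximal even lattice containing
$T\oplus\ang{-d}$; its completions can be chosen independently. All maximal even lattices in a
quadratic space over $\Q_l$ are isometric~\cite[91:2]{OM}. By Lemma~\ref{lem:rec}, the lattice $N$ is
thus unimodular away from $p$, and $G_N\cong(\Z/p)^2$. So $N\cong S_X$ for a $K3$ surface $X$ over $k$.

We arrange that $T\subset N$ is admissible. The embedding is primitive at $l$ unless $l^2\mid d$.
Suppose that $m_i-d$ is a square in $\Z_l^\times$ for some $i$. Then
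$T\otimes\Z_l\cong U^{10}\oplus\ang d$. As $\ang d\oplus\ang{-d}$ has the overlattice $U$, in which
$\ang d$ is primitive, we can choose $N\otimes\Z_l$ so that $T$ is primitive at $l$. This applies with
$l=3$ to
$$
(3,5,15),\ (5,6,12),\ (5,9,9),\qquad\text{where } m_3=7,\ 19,\ 31,
$$
and with $l=2$ to
$$
(3,4,16),\ (3,8,12),\ (4,4,15),\ (4,7,12),\ (4,8,11),\ (7,8,8),
$$
where $d-m_i=63,119,63,159,159,231$ for a suitable $i$. By Table~\ref{table:sigma}, the only other
square factors occur for $(2,7,14)$ and $(6,7,10)$. There the primitive closure of $T$ is $T$ or
$T+\Z y_2(1,3)$. The number \eqref{eq:coset} is $-4$, so the embedding is admissible in either event.

Since $\det N=-p^2$, the number $\Delta(r)$ is a square, possibly zero, for every $r\in N$.
The values offered by Proposition~\ref{prop:crit} are
$$
(23-c)(c-1)-4c=77-(c-10)^2\qquad\text{and}\qquad13 .
$$
Neither is a square, because $77$ is not a sum of two squares. Hence $X$ carries a
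$T_\ba$-configuration.
\end{proof}

\begin{proof}[Proof of $\Conf(p,\ba)$ in case {\rm(1)}]
If $|\ba|<22$, then lengthening the shortest arm leads to a triple of sum $22$ with no entry equal
to $2$. Since configurations pass to sub-diagrams, we may assume that $|\ba|=22$ and
$\ba\ne(2,10,10)$. For $a_1=2$, the values of $d$ are $11,24,35,44,51,56,59$. For $a_1\ge3$, they
appear in Table~\ref{table:22}. None is divisible by $p^2$.

\medskip
\emph{Step 1: a first embedding.} Define an even overlattice $M$ of $T$ as follows. For $(2,6,14)$,
$(6,6,10)$ and $(6,8,8)$, adjoin one vector $y_2(i,i')$ with $a_i+a_{i'}=16$. For $(4,6,12)$ and
$(4,9,9)$, adjoin $y_3(2,3)$. For all other triples put $M:=T$. The number \eqref{eq:coset} is $-4$ in
the five special cases, so $T\subset M$ is admissible. Put $e:=|\det M|$.

The odd part of $G_M$ is cyclic. Its $2$-part is cyclic too, or else it has two generators and contains
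an element $y_2(i,i')$ with $a_i+a_{i'}\equiv2\bmod4$. Such an element spans an orthogonal summand of
order $2$. Under these conditions, an even lattice of signature $(1,19)$ embeds primitively into
$\Lambda$ (Nikulin~\cite[Theorem~1.12.2]{N}). So $M$ is the Picard lattice of a complex $K3$ surface of
Picard number $20$. Such a surface is defined over a number field (Shioda and Inose~\cite{SI}), and has
potentially good reduction at every prime $p\ge5$ (Matsumoto~\cite{M}).

Let $X$ be a reduction, taken over $k$. The cokernel of the specialization map $M\hookrightarrow S_X$
has no torsion prime to $p$~\cite[Proposition~3.6]{MP}. As $p^2\nmid e$, the lattice $M$ is primitive
in $S_X$.

\medskip
From now on we assume that $\Conf(p,\ba)$ is false, and derive a contradiction.

\medskip
\emph{Step 2: the possible primes.} Every primitive embedding $M\hookrightarrow S_X$ is admissible on
$T$, and so yields a root $r$ as in Proposition~\ref{prop:crit}. We have $\Delta(r)\ne0$, so $S_X$ has
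rank $22$ and discriminant group $(\Z/p)^{2\sigma}$. The radical of $S_X/pS_X$ has dimension at least
$2$, which forces $p\mid\Delta(r)$. This rules out (ii), where $\Delta(r)=12$. Thus:
\begin{equation}\label{eq:every}
\text{every primitive embedding $M\hookrightarrow S_X$ has a critical root.}
\end{equation}
By Lemma~\ref{lem:newT} and Proposition~\ref{prop:loclist}, the entry $c$ of its type determines $p$:
\begin{equation}\label{eq:cp}
\begin{array}{c|ccccc}
c&3,\ 16&4,\ 15&6,\ 13&7,\ 12&8,\ 11\\ \hline
p&13&19&7&31&11\\
\Delta&26&38&56&62&66
\end{array}
\end{equation}
No other $c$ occurs. In particular $a_1\ge3$, and $\Delta=\Delta(r)$ depends only on $p$. The pairs
$(\ba,p)$ that remain are listed in Table~\ref{table:22}, sorted by the argument that excludes them.
Those in column S are excluded at once: they are sub-diagrams of $(4,7,12)$ and $(5,6,12)$, for which
case (2) provides configurations in characteristic $11$.

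\begin{table}[ht]
$$
\begin{array}{lr|c|c|c|c}
\ba&d&\text{S}&\text{Step 3}&\text{Step 4}&\text{Step 5}\\ \hline
(3,3,16)&39&&&13&\\
(3,4,15)&63&&&&13,19\\
(3,5,14)&83&&&13&\\
(3,6,13)&99&&&&7,13\\
(3,7,12)&111&&&&13,31\\
(3,8,11)&119&&&&11,13\\
(3,9,10)&123&&&&13\\
(4,4,14)&96&&&&19\\
(4,5,13)&123&&&&7,19\\
(4,6,12)&144&&7,19,31&&\\
(4,7,11)&159&11&&&19,31\\
(4,8,10)&168&&&&11,19\\
(4,9,9)&171&&19&&\\
(5,5,12)&155&&&31&\\
(5,6,11)&179&11&&7&\\
(5,7,10)&195&&&&31\\
(5,8,9)&203&&&&11\\
(6,6,10)&204&&&&7\\
(6,7,9)&219&&&&7,31\\
(6,8,8)&224&&11&7&\\
(7,7,8)&231&&&11,31&
\end{array}
$$
\caption{The primes to be examined when $|\ba|=22$}
\label{table:22}
\end{table}

\medskip
\emph{Step 3: the orthogonal complement.} Let $P$ be the complement of $M$ in $S_X$. It has rank $2$,
and $G_P$ is anti-isometric to $G_M$ away from $p$.

Suppose $p\nmid e$. Then $M\otimes\Z_p$ splits off. Hence $\sigma=1$ and $P=P'(-p)$, where $P'$ is even,
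positive-definite and of determinant $e$. Moreover $r^\perp\in P'^\vee$. We put $2n:=\Delta e/(pd)$.

Suppose $p\mid e$. Then $M\otimes\Z_p$ is the sum of a unimodular lattice of rank $19$ and a line
$\Z_pv$ with $\ord_p(v^2)=1$. The complement of the unimodular part in $S_X\otimes\Z_p$ has rank $3$.
So $\sigma=1$, and the form on this complement has rank $1$ modulo $p$. Being isotropic modulo $p$, the
vector $v$ lies in the radical, and therefore splits off. Hence $P=P'(-1)$ with $\det P'=e$. We put
$2n:=\Delta e/d$.

In both cases $r^\perp$ has square $2n/e$ in $P'^\vee$. A binary lattice of determinant $e$ satisfies
$P'^\vee(e)\cong P'$, so $P'$ contains a vector of square $2n$. For the pairs in the column of Step 3,
the number $2n$ is not an integer. They are excluded.

\medskip
\emph{Step 4: changing the complement.} A lattice in the genus of $P$ has the same discriminant form
as $P$. Gluing it to $M$ in the same way gives an even lattice with the signature and the discriminant
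group of $S_X$, and so gives $S_X$ again. By \eqref{eq:every} and Step 3, every lattice in the genus of
$P'$ contains a vector of square $2n$.

Write $[x,y,z]$ for the lattice with Gram matrix
$\left[\begin{smallmatrix}2x&y\\y&2z\end{smallmatrix}\right]$. In each row below, $-e$ is a fundamental
discriminant, and $\Q(\sqrt{-e})$ has exactly one integral ideal of norm $n$. So just one class of
determinant $e$ contains a vector of square $2n$, and it must be $P'$. The last column shows a different
reduced form.
$$
\begin{array}{l|rrr|cc}
\ba&p&e&n&P'&\text{another class}\\ \hline
(3,3,16)&13&39&13&[3,3,4]&[1,1,10]\\
(3,5,14)&13&83&1&[1,1,21]&[3,1,7]\\
(5,5,12)&31&155&31&[5,5,9]&[1,1,39]\\
(5,6,11)&7&179&4&[1,1,45]&[3,1,15]\\
(6,8,8)&7&56&7&[2,0,7]&[1,0,14]\\
(7,7,8)&11&231&33&[7,7,10]&[6,3,10]\\
(7,7,8)&31&231&1&[1,1,58]&[4,3,15]
\end{array}
$$
The two forms of a row belong to one genus. Indeed, either $e$ is prime, or they represent a common
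integer prime to $e$, namely $4$, $9$ or $10$. This is a contradiction.

\medskip
\emph{Step 5: changing the glue.} For the remaining pairs we have $p\nmid e$, $n\in\{1,3,4\}$ and
$e>4n^2$. By the last inequality, $P'^\vee$ has only one pair $\pm v$ of vectors of square $2n/e$.
The overlattice $S_X$ of $M\oplus P$ is the graph of an isomorphism $\gamma:G_M\to P'^\vee/P'$.

The type of a critical root prescribes its projection to $T^\vee$. Let $\mathcal K\subset G_M$ consist of
the classes of these projections and their negatives, for those types that are allowed by \eqref{eq:cp}
and whose projection lies in $M^\vee$. A critical root exists only if $\gamma^{-1}(v)\in\mathcal K$.
We may replace $\gamma$ by $\gamma\circ\tau$ for any isometry $\tau$ of $G_M$, and the glued lattice is
again isomorphic to $S_X$. Hence \eqref{eq:every} is contradicted as soon as we find $\tau$ with
$$
\tau(\mathcal K)\cap\mathcal K=\emptyset .
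$$

The projection of a critical root has class $g_i-g_{i'}$ in $G_T$ and square $-2+\Delta/d$.
Suppose first that $\ba\ne(4,4,14)$. Then $\mathcal K$ is a single pair $\pm\kappa$. This is clear when only
one type is allowed. Two types are allowed for $a_1=3$ and $c\in\{a_2,a_3\}$, but then
$(g_1-g_2)+(g_1-g_3)=0$ by \eqref{eq:rel}. Two types are also allowed for $(6,6,10)$, but only one of them
has integral product with the vector adjoined in Step~1.

The order of $\kappa$ is a multiple of the denominator of $\Delta/d$. This denominator is one of
$$
28,\ 51,\ 63,\ 84,\ 99,\ 111,\ 119,\ 123,\ 159,\ 195,\ 203,\ 219,
$$
and each of these is divisible by two coprime prime powers greater than $2$. Let $\tau$ act as $-1$ on the
primary part of $G_M$ belonging to one of them, and trivially on the other primary parts. Then
$\tau\kappa\ne\pm\kappa$.

Finally let $\ba=(4,4,14)$, so that $M=T$. The coefficient of $\beta_0$ defines a homomorphism
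$G_T\to\Q/\Z$. For a critical root this coefficient is $(r\cdot h)/\delta=5/12$, so $\mathcal K$ maps to
$\pm5/12$. If $\tau$ is $-1$ on the $3$-part and trivial on the $2$-part, then $\tau(\mathcal K)$ maps to
$\pm1/12$. So $\tau$ has the required property, and Theorem~\ref{thm:main} is proved.
\end{proof}

\section{Concluding remarks}\label{sec:rem}
\subsection{Vanishing cycles}
The surface $X_0$ has $l$-adic Euler number $|\ba|$. In the family constructed for
Proposition~\ref{prop:smloc}, the complex of vanishing cycles at $o$ therefore has Euler characteristic
$24-|\ba|$. For every smoothing of a singularity in Table~\ref{table:main}, this number is $1$.
Over $\C$ the corresponding number is the Milnor number $\mu$, and $\mu\ge2p_g$ for every smoothing of a
normal surface singularity (Steenbrink~\cite{St}). Triangle singularities have $p_g=1$. So this inequality
fails for Gorenstein singularities in each of the fifteen characteristics of the table.

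\subsection{Characteristics $2$ and $3$}
We leave these two characteristics open. The hypothesis $p\ge5$ enters in an essential way in
Lemma~\ref{lem:forms}. For instance, if $p=a_1=2$, then $\xi$ vanishes along $F_1$, and the function
$\varphi$ of degree $1$ with a simple pole along $F_1$ gives a second vector field $\varphi\,\xi$ on $W$.
The five triples with $\Sigma(\ba)=\{2\}$ in Table~\ref{table:sigma} are the natural candidates for further
smoothings in characteristic $2$. No triple has $\Sigma(\ba)=\{3\}$.

\end{document}
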